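\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\BA}{\mathcal{B}_A}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Which limited data artifacts occur\\ for the generalized Radon transform in $\R^n$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

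\begin{document}
\maketitle

\begin{abstract}
We study filtered backprojection for the weighted hyperplane transform when
the directions are restricted to a closed set $A$. Frikel and Quinto found a
set that contains all added artifacts. We determine when artifacts are
actually present. For every $A$, we find the optimal bound in terms of the
wavefront set of the object, and we prove that generic objects attain it.
For individual objects and Lipschitz $A$, we show that a hyperplane carries
artifacts if and only if the localized data fail to decay rapidly at
frequency $\si$ within distance $(\log\si)/\si$ of the boundary of $A$. For
smooth boundaries we identify the artifact set exactly, and we show that a
jump across a smooth hypersurface produces every predicted artifact, with no
curvature assumption. The statement that each artifact lies on a complete
line of singularities holds for all Lipschitz $A$ precisely when $n\le3$.
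\end{abstract}

\section{Introduction}

This article concerns the singularities that filtered backprojection adds to
a reconstruction from limited data. For $(\om,s)\in\Xi=S^{n-1}\times\R$, let
$H(\om,s)=\{x: x\cdot\om=s\}$. Given smooth weights $\mu$ and $\nu$, put
\[
R_\mu f(\om,s)=\int_{H(\om,s)}f(x)\mu(\om,x)\,dx,\qquad
R^*_\nu g(x)=\int_{S^{n-1}}g(\om,x\cdot\om)\nu(\om,x)\,d\om .
\]
The data are measured for $\om$ in a closed set $A\subset S^{n-1}$ with
nonempty interior. The reconstruction of $f\in\mathcal E'(\R^n)$ is
\[
\LA f=R^*_\nu P\chi_AR_\mu f,
\]
where the filter $P$ is a classical pseudodifferential operator on $\Xi$. An
\emph{artifact} is an element of $\WF(\LA f)\setminus\WF(f)$. The main
theorem of Frikel and Quinto \cite[Theorem 5.4]{FQ} states that
\begin{equation}\label{FQ}
\begin{aligned}
\WF(\LA f)\subset\{(x+y,\alpha\om):\ &(x,\alpha\om)\in\WF(f),\ \om\in A,\
\alpha\ne0,\\
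& y=0\text{ or }(\om,y\,d\om)\in\WF(\chi_A)\}.
\end{aligned}
\end{equation}
Under an ellipticity assumption, it also states that $f$ and $\LA f$ have
the same singularities in directions interior to $A$. It does not decide
whether any of the artifacts allowed by \eqref{FQ} is present.

In the plane, the geometry of the streaks goes back to Katsevich \cite{Ka},
who analyzed them directly for piecewise smooth objects, and to
\cite{FQ13}. Nguyen \cite{Ng1,Ng2} found the order of the kernel of $\LA$ in
the plane and deduced upper bounds on the strength of the streaks for general
distributions. Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ} treated
arbitrary planar data sets. They proved that certain object-independent
artifacts do occur, whereas their theorem on object-dependent streaks says
that these can occur. A recent framework for other Radon transforms is given
in \cite{QR}. We know of no earlier necessary and sufficient condition for an
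object-dependent artifact, even in the plane.

We prove four results, each in all dimensions.
\begin{enumerate}[(1)]
\item For arbitrary $A$, we replace \eqref{FQ} by a bound that can be
strictly smaller. It is an equality for generic objects with any prescribed
wavefront set (Theorem \ref{thm:bound}).
\item For arbitrary $A$ and $f$, each artifact lies on an affine subspace of
singularities determined by a blow-up of $A$ (Theorem \ref{thm:shape}). This
gives a complete line if $A$ is $C^1$, or convex, or Lipschitz with $n\le3$.
There is a Lipschitz counterexample for every $n\ge4$.
\item For every $f$, a condition on the measured data is necessary and
sufficient for artifacts on a given hyperplane, provided that $A$ satisfies a
corkscrew condition. For smooth $\bd(A)$, a finer condition identifies every
artifact (Theorem \ref{thm:criterion}).
\item If $\bd(A)$ is smooth and $f$ jumps across a smooth hypersurface, then
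\eqref{FQ} is an equality (Theorem \ref{thm:jump}).
\end{enumerate}
The equality in (1) uses only the ellipticity assumption of \cite{FQ}. In
(2)--(4) we also require $\mu$ to be even when $A$ is symmetric, and we show
that (2) fails otherwise.

Several of our tools are classical. The proof of (2) adapts the Hopf lemma
proof of Kashiwara's watermelon theorem (see \cite{DKSU}) and Bony's
invariance argument \cite{Bo}. We use them at a logarithmic scale, where
analytic methods detect $C^\infty$ singularities. Logarithmic neighborhoods,
and the cutoffs used for (3), come from the work of Ehrenpreis and
H\"ormander on convolution equations \cite[Chapter 16]{Ho}. A frequency
dependent splitting at $\bd(A)$, with a power in place of the logarithm,
appears in \cite{Ng2}. For (4) we use complex stationary phase \cite{MS}.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:transfer}
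moves the problem to the data space. Section \ref{sec:plane} describes the
planar case. The general theorems are stated in Section \ref{sec:rn}, and
Section \ref{sec:examples} tests their hypotheses. The appendix contains the
proofs of the theorems.

\section{Notation}\label{sec:notation}

We write $\WF_r$ for the $H^r$ wavefront set, $\hat u$ for the Fourier
transform, and $\pi_\om$ for the orthogonal projection onto $\om^\perp$. A
\emph{cutoff} at a point is a $C_c^\infty$ function equal to $1$ near that
point. A quantity is \emph{negligible} if it is $O(\si^{-N})$ as
$\si\to+\infty$ for every $N$, uniformly on the set under discussion. The
letter $m$ denotes exponents of polynomial bounds in $\si$, and it may change
from line to line. For $g=R_\mu f$ and $\psi\in C_c^\infty(\Xi)$, set
\begin{equation}\label{gpsi}
g_\psi(\om,\si)=\int e^{-is\si}\psi g(\om,s)\,ds
=\int e^{-i\si x\cdot\om}\psi(\om,x\cdot\om)\mu(\om,x)f(x)\,dx .
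\end{equation}
This function is smooth, and each of its derivatives is polynomially bounded.
For $\om\in A$, $s\in\R$ and $\alpha=\pm1$, we compare the two sets
\[
K=\{x\in H(\om,s):(x,\alpha\om)\in\WF(f)\},\qquad
K_A=\{x\in H(\om,s):(x,\alpha\om)\in\WF(\LA f)\}.
\]
The set $K$ is compact, and the artifacts are located at the points of
$K_A\setminus K$.

\section{The transfer to the data space}\label{sec:transfer}

For $\alpha\neq0$, let
$\gamma(x,\om,\alpha)=(\om,x\cdot\om;\alpha(ds-\pi_\om(x)\,d\om))$. The
transform $R_\mu$ is a Fourier integral operator whose canonical relation is
locally a canonical graph. It relates $(x,\alpha\om)$ to the two covectors
$\gamma(x,\om,\alpha)$ and $\gamma(x,-\om,-\alpha)$. The transposed relation
belongs to $R_\nu^*$, and both operators are elliptic if the weights have no
zeros \cite{Qu,FQ}. We use the assumption of \cite{FQ}:
\begin{itemize}
\item[(E)] The weights $\mu,\nu$ are positive, and the principal symbol
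$p_0$ of $P$ has no zero on $\{\gamma(x,\om,\alpha):\om\in A\}$. Moreover,
either (i) $A\cap(-A)=\emptyset$, or (ii) $A=-A$ and $p_0$ is real and of one
sign on that set.
\end{itemize}
We write (E$_+$) if in addition $\mu(-\om,x)=\mu(\om,x)$ in case (ii). This
says that the weight depends only on the point and the unoriented hyperplane.
Let $J(\om,s)=(-\om,-s)$.

\begin{lemma}\label{lem:transfer}
Assume {\rm(E)}. Let $v\in\mathcal E'(\Xi)$ be supported in $A\times\R$, with
$J^*v=v$ in case {\rm(ii)}, and let $\om\in A$. Then $R^*_\nu Pv$ is $H^r$ at
$(x,\alpha\om)$ if and only if $v$ is $H^{r+r_0}$ at $\gamma(x,\om,\alpha)$,
where $r_0$ is the order of $R^*_\nu P$. The same holds for $C^\infty$
regularity.
\end{lemma}

\begin{proof}
Only $\gamma=\gamma(x,\om,\alpha)$ and $\gamma'=\gamma(x,-\om,-\alpha)$
contribute at $(x,\alpha\om)$. In case (i), $v$ is smooth at $\gamma'$, so
ellipticity gives the claim. In case (ii), let $Q$ be a microlocal cutoff at
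$\gamma$. Since $J$ exchanges $\gamma$ and $\gamma'$, the distribution
$v-Qv-J^*Qv$ is smooth at both. Put $\check\nu(\om,x)=\nu(-\om,x)$. Then, at
$(x,\alpha\om)$,
\[
R^*_\nu Pv\equiv(R^*_\nu P+R^*_{\check\nu}J^*PJ^*)Qv .
\]
The principal symbol of the operator in parentheses is that of $R_1^*$ times
$\nu(\om,x)p_0(\gamma)+\nu(-\om,x)p_0(\gamma')$, which is not zero.
\end{proof}

Under (E$_+$), the lemma applies to $v=\chi_Ag$. Thus $K$ and $K_A$ can be
read off from $\WF(g)$ and $\WF(\chi_Ag)$, respectively.

\section{Characterization of added artifacts in $\R^2$}\label{sec:plane}

The following condition involves only measured data. We state it for all $n$.

\begin{definition}\label{def:quiet}
Let $\om_0\in\bd(A)$. The data are \emph{quiet} at $(\om_0,s_0,\alpha)$ if,
for all cutoffs $\psi$ at $(\om_0,s_0)$ with sufficiently small support,
$g_\psi(\om,\alpha\si)$ is negligible on
\[
\{\om\in A:\ \dist(\om,\bd(A))\le(\log\si)/\si\}.
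\]
\end{definition}

\begin{corollary}\label{cor:plane}
Let $n=2$, let $A$ be a finite union of nondegenerate closed arcs, and assume
{\rm(E$_+$)}. Let $f\in\mathcal E'(\R^2)$ and $\om\in\bd(A)$. If the data are
quiet at $(\om,s,\alpha)$, then $K_A\subset K$. Otherwise $K_A$ is the entire
line $H(\om,s)$. If $f$ is piecewise smooth with a nowhere zero jump across a
smooth closed curve, then the second alternative holds exactly for the lines
$H(\om,s)$ tangent to the curve.
\end{corollary}

This is a special case of Theorems \ref{thm:criterion} and \ref{thm:jump}.
So a streak never ends and never has a gap, although the weights are merely
smooth. Tangencies of infinite order are allowed, as are infinitely many
tangencies on one line.

\section{Generalizations to $\R^n$}\label{sec:rn}

\subsection{The optimal bound}

Let $A^*$ be the support of the distribution $\chi_A$, and put
\[
N_A(\om)=\{y\in\om^\perp\setminus\{0\}:\ (\om,y\,d\om)\in\WF_r(\chi_A)
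\text{ for some }r\}.
\]
For a closed conic set $W\subset T^*\R^n\setminus0$, define
\begin{equation}\label{BA}
\BA(W)=\cl\{(x+y,\alpha\om):\ (x,\alpha\om)\in W,\ \om\in A^*,\
y\in N_A(\om)\cup\{0\}\}.
\end{equation}
Suppose that $W$ lies over the interior of a closed ball $D$. We give
\[
X^r_W=\{f\in H^r(\R^n):\ \supp f\subset D,\ \WF(f)\subset W\}
\]
its usual Fr\'echet topology. The seminorms are $\|f\|_{H^r}$ and
$\|Qf\|_{L^2}$, where $Q$ is a compactly supported pseudodifferential
operator of any order whose microsupport misses $W$.

\begin{theorem}\label{thm:bound}
Let $A$ be any closed set.
\begin{enumerate}[\rm(a)]
\item For every $f\in\mathcal E'(\R^n)$, we have
$\WF(\LA f)\subset\BA(\WF(f))$.
\item Assume {\rm(E)}. For every $r$ and every $W$ as above, all $f$ in a
residual subset of $X^r_W$ satisfy $\WF(f)=W$ and $\WF(\LA f)=\BA(W)$.
\end{enumerate}
\end{theorem}

\begin{remark}
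The set $\BA(\WF(f))$ is contained in the right side of \eqref{FQ}, and they
agree when $A$ is a smooth domain. They can differ for a $C^1$ domain in
$S^2$. Take as boundary the graph of a function that is smooth except at $0$
and at the points $1/j$, where its derivative of order $j+1$ jumps. Arrange
that, for each $k$, it is $C^k$ near $0$. Let $\om$ be the boundary point
over $0$. Integration by parts shows that $N_A(\om)$ contains only normal
vectors, and that $\WF(\chi_A)$ contains the full fiber at each kink, and
hence at $\om$. If $\WF(f)$ is one ray with direction $\om$, then \eqref{FQ}
allows a plane of artifacts, while \eqref{BA} allows only a line.
\end{remark}

\subsection{The shape of the artifacts}

A \emph{blow-up} of $A$ at $\om\in\bd(A)$ is a pair of closed subsets of
$\om^\perp$ of the form
\[
\Gamma=\lim r_j^{-1}(A-\om_j),\qquad
\Gamma'=\lim r_j^{-1}(\cl(S^{n-1}\setminus A)-\om_j),
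\]
where $\om_j\in\bd(A)$, $\om_j\to\om$ and $r_j\to0$. Convergence of sets
means locally uniform convergence of their distance functions. Let
$Y(\Gamma)$ be the space of vectors in $\om^\perp$ that are orthogonal to
every line through $0$ contained in $\Gamma$. If there is no such line, then
$Y(\Gamma)=\om^\perp$.

\begin{theorem}\label{thm:shape}
Assume {\rm(E$_+$)}, and let $A$ be any closed set. Let
$f\in\mathcal E'(\R^n)$, $\om\in\bd(A)$ and $x\in K_A\setminus K$. Then there
is a blow-up $(\Gamma,\Gamma')$ of $A$ at $\om$ such that
\[
x+Y(\Gamma)\subset K_A,\qquad x+Y(\Gamma')\subset K_A\cup K .
\]
\end{theorem}

\begin{corollary}\label{cor:lines}
In the situation of Theorem \ref{thm:shape}, the following hold.
\begin{enumerate}[\rm(a)]
\item If $A$ is a $C^1$ domain near $\om$, with normal $y$ at $\om$, then
$x+\R y\subset K_A$.
\item If $A$ is convex near $\om$ in some smooth chart, then $K_A$ contains a
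line through $x$.
\item If $n\le3$ and $A$ is a Lipschitz domain near $\om$, then $K_A\cup K$
contains a line through $x$.
\end{enumerate}
For every $n\ge4$, the conclusion of {\rm(c)} fails for some Lipschitz domain
$A$ and some $f$.
\end{corollary}

\begin{proof}
In (a), $\Gamma$ is the tangent half-space. In (b), $\Gamma$ lies in a
half-space with $0$ on its boundary, and the normal of that half-space is in
$Y(\Gamma)$. For $n=2$, (c) follows from (a). For $n=3$, the sets $\Gamma$
and $\Gamma'$ are the epigraph and the hypograph of a Lipschitz function $b$
with $b(0)=0$. If either contains no line through $0$, we are done. If they
contain lines through $0$ of slopes $k$ and $k'$, then $k't\le b(t)\le kt$
for all real $t$, so $k=k'$. Hence $\Gamma$ contains just one such line, and
$Y(\Gamma)\ne\{0\}$. The last assertion is Example \ref{ex:median}.
\end{proof}

\subsection{The characterization}

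The set $A$ satisfies the \emph{corkscrew condition} near $\om_0$ if there is
an $M\geq1$ with the following property. For all $\om\in\bd(A)$ near $\om_0$
and all small $r$, both $B(\om,r)\cap A$ and $B(\om,r)\setminus A$ contain a
ball of radius $r/M$. Lipschitz domains satisfy this condition, as do many
domains with fractal boundary.

If $A$ is a smooth domain near $\om_0\in\bd(A)$, we refine Definition
\ref{def:quiet}. Choose coordinates $\theta=(\theta_1,\theta')$ centered at
$\om_0$ in which $A=\{\theta_1\ge0\}$. Let $\ell\subset H(\om_0,s_0)$ be a
line parallel to the normal of $\bd(A)$. The vector
$p'_\ell=-\partial_{\theta'}(x\cdot\om(\theta))|_{\theta=0}$ is the same for
all $x\in\ell$. We call the data \emph{quiet along $\ell$} if there is a
neighborhood $V$ of $p'_\ell$ such that, for all cutoffs $\psi$ at
$(\om_0,s_0)$ with sufficiently small support,
\[
\int e^{-i\alpha\si p'\cdot\theta'}g_\psi(\theta_1,\theta',\alpha\si)\,d\theta'
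\quad\text{is negligible for }0\le\theta_1\le(\log\si)/\si,\ \ p'\in V .
\]

\begin{theorem}\label{thm:criterion}
Assume {\rm(E$_+$)}. Let $f\in\mathcal E'(\R^n)$ and $\om_0\in\bd(A)$, and
let $K,K_A$ be the sets associated with $(\om_0,s_0,\alpha)$.
\begin{enumerate}[\rm(a)]
\item Let $A$ satisfy the corkscrew condition near $\om_0$. If the data are
quiet at $(\om_0,s_0,\alpha)$, then $K_A\subset K$. Otherwise $K_A$ is
unbounded.
\item Let $A$ be a smooth domain near $\om_0$, and let $\ell$ be as above. If
the data are quiet along $\ell$, then $K_A\cap\ell\subset K$. Otherwise
$\ell\subset K_A$.
\end{enumerate}
\end{theorem}

The lines $\ell$ fill the hyperplane. So, for a smooth domain, the artifacts
are exactly the points outside $K$ on the lines along which the data are not
quiet. Part (b) also shows that the choice of coordinates is immaterial.

\begin{theorem}\label{thm:jump}
Assume {\rm(E$_+$)}, and let $A$ be a smooth domain. Let $\Sigma\subset\R^n$
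be a smooth compact embedded hypersurface without boundary. Let $f$ have
compact support, be smooth off $\Sigma$ and up to $\Sigma$ from each side,
and have a nowhere zero jump across $\Sigma$. Then equality holds in
\eqref{FQ}.
\end{theorem}

\section{Sharpness of the hypotheses}\label{sec:examples}

\begin{example}[The logarithm]\label{ex:log}
Let $n=2$ and $\mu=1$, and let $A=\{\om_1\ge0\}$ near $e_2$. Let $a_j$ be the
measure on $[-1,1]$, of total variation $1$, with
$\hat a_j(z)=\sin^{n_j}(z/n_j)$. Take $0\le\varphi\in C_c^\infty(\R)$ with
$\varphi(0)>0$, and put
\[
f=\sum_{j\ge1}e^{-j}a_j(x_1)\varphi(x_2)e^{ie^jx_2}.
\]
We have $|\hat a_j(z)|\le(|z|/n_j)^{n_j}$. Also, $g_\psi(\om,\cdot)$ is the
convolution of $\si\mapsto\hat f(\si\om)$ with a Schwartz function, uniformly
in $\om$.

If $n_j=j^2$, the data are therefore quiet at every $(e_2,s,1)$. But
$\hat f(\pi j^2/2,e^j)\sim e^{-j}\hat\varphi(0)$. So $f$ has a singularity in
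the boundary direction $e_2$ that produces no artifact.

If $n_j=j$, then $g_\psi$ is negligible within any distance
$o((\log\si)/\si)$ of $e_2$. However, take $\si\om=(j/2,e^j)$ and a cutoff
$\psi\ge0$ at $(e_2,0)$. Formula \eqref{gpsi} gives
\[
g_\psi(\om,\si)=e^{-j}\big(c\sin^j(1/2)+O(je^{-j})\big),\qquad c>0 .
\]
Since $\sin(1/2)>1/e$, the data are not quiet, and a streak appears. Thus
$\log\si$ cannot be replaced by any function that is $o(\log\si)$.
\end{example}

\begin{example}[The corkscrew condition]\label{ex:comb}
Let $\theta$ be the angle on $S^1$, and let
\[
A=\{0\}\cup\bigcup_{j\ge1}\{\theta\in[2^{-j},2^{1-j}]:\ \sin(16^j\theta)\ge0\}.
\]
Take $0\ne\varphi\in C_c^\infty((1,2))$, a cutoff $\varphi_0$ at $0$, and
$g=\sum_j\tau_j^{-1}\varphi(2^j\theta)\varphi_0(s)e^{i\tau_js}$, where
$\tau_j=16^j$ or $\tau_j=4^j$. A microlocal parametrix provides
$f\in\mathcal E'$ such that $R_\mu f-g$ is smooth near $A\times\R$. We
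consider $(\theta,s,\alpha)=(0,0,1)$, where $K=\{0\}$. On the $j$th interval,
\[
\chi_A=\frac12+\sum_{k\text{ odd}}\frac{e^{ik16^j\theta}}{i\pi k}.
\]
So the $j$th term of $\chi_Ag$ is concentrated at the frequencies
$(16^jk,\tau_j)$, with $k$ zero or odd, and its spread is
$2^j\le\tau_j^{1/2}$. If $\tau_j=16^j$, then $K_A$ consists of $0$ and the
odd integers, so the artifacts are isolated points of the line. If
$\tau_j=4^j$, then $K_A=K$, although the data are not quiet. Thus neither
Corollary \ref{cor:plane} nor Theorem \ref{thm:criterion}(a) extends to all
closed sets.
\end{example}

\begin{example}[The dimension]\label{ex:median}
Let $n\ge4$, $\mu=\nu=1$ and $P=I$. Let $A$ be a Lipschitz domain in the open
upper hemisphere that, near $e_n$, is given by
$\operatorname{median}(\om_1,\om_2,\om_3)\ge0$. This set is a Lipschitz
epigraph in the direction $e_1+e_2+e_3$. In a cone about $e_n$, the operator
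$\LA$ is the Fourier multiplier
\[
c|\xi|^{1-n}\Big(\tfrac12+\tfrac14(\epsilon_1+\epsilon_2+\epsilon_3-
\epsilon_1\epsilon_2\epsilon_3)\Big),\qquad \epsilon_i=\sgn\xi_i .
\]
Put $a(t)=(1-t^2)_+^{-1/2}$ and
$f=a(x_1)a(x_2)a(x_3)\,\delta(x_4,\dots,x_n)$. The Hilbert transform of $a$
is a nonzero multiple of $\sgn(t)(t^2-1)_+^{-1/2}$. Hence, at $(e_n,0,1)$, we
have $K\subset K_A=G\times\{0\}$. Here $G\subset\R^3$ is the closure of the
set where the number of indices with $|x_i|>1$ is $0$, $1$ or $3$.

The point $x=(2,10,100)$ gives an artifact. Let $y\in\R^3\setminus\{0\}$, and
put $I_i=\{t:|x_i+ty_i|\le1\}$. The set $I_i$ is empty if $y_i=0$. Otherwise
its measure with respect to $dt/|t|$ is $\log3$, $\log\frac{11}{9}$ or
$\log\frac{101}{99}$, for $i=1,2,3$ respectively. Each of these numbers
exceeds the sum of the later ones. So the first nonempty $I_i$ has an
interior point $t$ outside the other two, and then $x+ty\notin G$. Thus no
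line through this artifact lies in $K_A\cup K$.
\end{example}

\begin{example}[The evenness of $\mu$]\label{ex:even}
Let $n=2$ and $\om=(\sin\theta,\cos\theta)$. Let $A=-A$ be given by
$\theta\ge0$ near $\theta=0$. Take $\nu=1$, $\mu=e^{x_1\om_2}$,
$f=\delta_{e_1}+\delta_{-e_1}$ and $v=\chi_AR_\mu f$. Let $\psi$ be a cutoff
at $(\theta,s)=(0,0)$ with small support. Near $(\si p,\si)$, for $p=0$ and
$p=2$, integration by parts shows that $\widehat{\psi v}$ and
$\widehat{\psi J^*v}$ are classical symbols with principal parts
\[
\frac1{i\si}\Big(\frac{e}{p+1}+\frac{e^{-1}}{p-1}\Big)
\quad\text{and}\quad
\frac1{i\si}\Big(\frac{e^{-1}}{p+1}+\frac{e}{p-1}\Big).
\]
Their ratio is $-1$ at $p=0$, and it is positive at $p=2$. So we can choose
$P$ with positive principal symbol that is the multiplier
$-\widehat{\psi J^*v}/\widehat{\psi v}$ microlocally near $(0,0;ds)$, and the
identity outside a small conic neighborhood of that covector. Then (E) holds.
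As in Lemma \ref{lem:transfer}, the set $K_A$ is determined by
$\WF(Pv+J^*v)$. It contains the artifact $-2e_1$, but it does not contain
$0$. So this streak has a gap.
\end{example}

\section{Concluding remarks}

For every closed angular range, Theorem \ref{thm:bound} gives all the
information on $\WF(\LA f)$ that an upper bound in terms of $\WF(f)$ can
give. Example \ref{ex:log} shows that individual objects need a finer
criterion, and Theorem \ref{thm:criterion} supplies one. Two matters are not
settled here. For nonsmooth $A$, we identify the hyperplanes that carry
artifacts, under the corkscrew condition, and we constrain the shape of the
artifacts, but we do not give a pointwise criterion. Also, on a quiet line,
we do not decide which of the object's own singularities survive.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:bound}}

(a) Let $\gamma=\gamma(x,\om,\alpha)$ with
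$(x,\alpha\om)\notin\BA(\WF(f))$. It suffices to prove that
$\gamma\notin\WF(\chi_Ag)$. This is clear if $\om\notin A^*$. If
$\om\in A^*$, then $\gamma\notin\WF(g)$. So $\gamma$ has a small closed conic
neighborhood $U$ that misses $\WF(g)$ and also misses the fiberwise sums
$\WF(g)+\WF_r(\chi_A)$, for all $r$ at once.

Fix an integer $r>0$. By compactness, $\WF_r(\chi_A)$ has a closed conic
neighborhood $V$ such that $\WF(g)+V$ misses $U$. Write $\chi_A=a_1+a_2$ with
$a_1\in H^r(S^{n-1})$ and $\WF(a_2)\subset V$. By the product theorem
\cite[Theorem 8.2.10]{Ho}, $a_2g$ is smooth on $U$. Near any point of $U$, we
cut $a_1$ off to a chart and choose a cutoff $\psi$ of small support. Then
\[
\widehat{\psi a_1g}(\eta,\si)=c\int\hat a_1(\eta-\zeta)\,
\widehat{\psi g}(\zeta,\si)\,d\zeta .
\]
For $(\eta,\si)$ in a small cone and small $\eps$, the region
$|\eta-\zeta|\le\eps|\si|$ gives a rapidly decreasing contribution. The rest
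is $O(|\si|^{m-r})$, with $m$ independent of $r$. Indeed,
$\hat a_1(\zeta)=O(|\zeta|^{-r})$, and $\widehat{\psi g}$ is polynomially
bounded and decreases rapidly for $|\zeta|\ge C|\si|$. Since $U$ does not
depend on $r$, the distribution $\chi_Ag$ is smooth at $\gamma$.

(b) Fix $(x_0,\xi_0)\in W$ with $\xi_0=\alpha\om$ and $\om\in A^*$. Let
$y\in N_A(\om)$, or let $y=0$ if $N_A(\om)$ is empty. The points
$\beta=(x_0+y,\xi_0)$ obtained in this way are dense in $\BA(W)$. By (a), and
since wavefront sets are closed, it is enough to show for each $\beta$ that
$\{f:\beta\notin\WF(\LA f)\}$ is meager.

We first construct test objects. The distribution
$v_0=\chi_A(\om)\delta(s-x_0\cdot\om)$ becomes a tensor product in the
variables $\om$ and $s-x_0\cdot\om$. If $y\in N_A(\om)$, it follows that
$v_0$ fails to be $H^k$ at $\gamma(x_0+y,\om,\alpha)$ for some finite $k$. If
$N_A(\om)$ is empty, then $\chi_A$ is $H^1$ near $\om$. It is then equal to
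$1$ almost everywhere near $\om$, and the same conclusion holds.

Fix $M>r+n/2$. Let $b$ be a classical symbol of order $-M$, supported in a
narrow cone about $\xi_0$, whose principal part $b_0$ is positive at $\xi_0$.
Let $f_0\in H^r$ be $b(D)\delta_{x_0}$ multiplied by a cutoff at $x_0$
supported in the interior of $D$. The Fourier transform of $R_\mu f_0$ in $s$
is $e^{-i\si x_0\cdot\om}e(\om,\si)$, where $e$ is a classical symbol with
principal part $\mu(\om,x_0)b_0(\si\om)$. Hence
$\chi_AR_\mu f_0=e(\om,D_s)v_0$. Microlocally in $\si\ne0$, the operator
$e(\om,D_s)$ is pseudodifferential \cite[Theorem 18.1.35]{Ho}. Its principal
symbol is positive at both covectors related to $\beta$. We absorb it into
$P$ and apply Lemma \ref{lem:transfer} to $v_0$, which is even in case (ii).
This gives a $k$, \emph{independent of the aperture of the cone}, such that
$\LA f_0$ is not $H^k$ at $\beta$.

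Let $B_i$ be compactly supported operators of order $k$, elliptic at $\beta$,
whose microsupports shrink to the ray through $\beta$. The set under
consideration is contained in the union of the sets
\[
\{f\in X^r_W:\|B_i\LA f\|_{L^2}\le l\},\qquad i,l\in\mathbb N .
\]
These sets are convex and balanced. They are closed, because
$\LA:X^r_W\to\mathcal D'$ is continuous by \eqref{gpsi}. If one of them had
an interior point, we would have
\[
\|B_i\LA f\|_{L^2}\le C\Big(\|f\|_{H^r}+\sum_{j=1}^{j_0}\|Q_jf\|_{L^2}\Big),
\qquad f\in C_c^\infty(D),
\]
where the microsupports of the $Q_j$ miss $W$. Choose the cone so narrow that
they also miss $\WF(f_0)$, and apply this estimate to mollifications of
$f_0$. The right side stays bounded, so $B_i\LA f_0\in L^2$, which is a
contradiction. The same argument, with the identity in place of $\LA$ and
with $\beta\in W$, shows that $\WF(f)=W$ on a residual set. \qed

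\subsection{Rescaling}

The remaining proofs concern only $g$ and $\chi_Ag$, by Lemma
\ref{lem:transfer}. Complex conjugation allows us to take $\alpha=1$. Let
$d=n-1$, and let $\theta\in\R^d$ be coordinates centered at $\om_0$. We
identify $x\in H(\om_0,s_0)$ with
$p=-\partial_\theta(x\cdot\om(\theta))|_{\theta=0}$. For a cutoff $\psi$ at
$(\om_0,s_0)$, put
\[
F(z)=g_\psi(z/\si,\si),\qquad u=\chi_{\si A}F,\qquad u'=F-u .
\]
These functions depend on $\si$. They are $O(\si^m)$ and are supported in
$|z|\le C\si$. We have
\[
\hat F(p)=\si^d\widehat{\psi g}(\si p,\si),\qquad
\hat u(p)=\si^d\widehat{\psi\chi_Ag}(\si p,\si).
\]
Let $S(u)$ be the set of points with no neighborhood on which $\hat u$ is
negligible, and define $S(F)$ and $S(u')$ in the same way. By the definition
of the wavefront set \cite[Section 8.1]{Ho}, we have the following facts.
\begin{itemize}
\item For every cutoff, $K_A\subset S(u)$.
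\item A compact set that misses $K_A$ (respectively $K$) misses $S(u)$
(respectively $S(F)$) whenever $\supp\psi$ is small enough.
\item There is an $L\ge1$, independent of $\psi$ with small support, such
that $\int_{|p|\ge L}|\hat F|$ is negligible.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:shape}}

We use the chart $\pi_{\om_0}$. For $0<\lambda\le\infty$, $w\in\R^d$ and
$\zeta\in\mathbb C^d$, let
\[
T_{\lambda,w}u(\zeta)=\int e^{-i(z-w)\cdot\zeta-|z-w|^2/(2\lambda)}u(z)\,dz .
\]
For finite $\lambda$, completing the square gives
\begin{equation}\label{T1}
|T_{\lambda,w}u(p+iq)|\le\|u\|_1\exp\frac\lambda2
\Big(|q|^2-\dist\big(q,(\supp u-w)/\lambda\big)^2\Big).
\end{equation}
Let $\lambda<\lambda'\le\infty$ and $1/\kappa=1/\lambda-1/\lambda'$. Then
$T_{\lambda,w}u$ is the convolution of $T_{\lambda',w}u|_{\R^d}$ with
$(\kappa/2\pi)^{d/2}e^{-\kappa\,\zeta\cdot\zeta/2}$. So, if
$|T_{\lambda',w}u|\le\delta$ on $U\subset\R^d$ and
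$r=\dist(p,\R^d\setminus U)$, then
\begin{equation}\label{T2}
|T_{\lambda,w}u(p+iq)|\le e^{\kappa|q|^2/2}
\Big(\delta+C\|u\|_1(1+\kappa r^2)^de^{-\kappa r^2/2}\Big).
\end{equation}

\emph{Step 1: scales and centers.} Let $p_0\in K_A\setminus K$. Fix a cutoff
$\psi$ with $p_0\notin S(F)$. Since $p_0\in S(u)$, there are $M$,
$\si_j\to\infty$ and $p_j\to p_*$ such that $|\hat u(p_j)|\ge\si_j^{-M}$ at
$\si=\si_j$. We may take $p_*$ as close to $p_0$ as we wish, and in
particular outside $S(F)$. From now on $\si=\si_j$.

By a diagonal argument, choose $\lambda_j\le(\log\si_j)^2$ such that
$\lambda_j/\log\si_j\to\infty$ so slowly that the following holds. For each
$v\in\{u,u',F\}$ and each compact set missing $S(v)$, we have
$|\hat v|\le e^{-\lambda_j}$ on that set for large $j$. Put
$l_j=(\lambda_j\log\si_j)^{1/2}$, so that $\log\si_j\ll l_j\ll\lambda_j$. In
the identity
\[
\hat u(p)=(2\pi l_j)^{-d/2}\int e^{-iw\cdot p}\,T_{l_j,w}u(p)\,dw ,
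\]
the region $|w|\ge C'\si$ is negligible for large $C'$. So there are points
$w_j$ with $|T_{l_j,w_j}u(p_j)|\ge\si_j^{-m}$. By \eqref{T2} with
$\lambda'=\infty$, we have $|T_{l_j,w_j}F(p_j)|\le e^{-cl_j}$. Therefore
\begin{equation}\label{big}
|T_{l_j,w_j}u(p_j)|\ge\si_j^{-m},\qquad|T_{l_j,w_j}u'(p_j)|\ge\si_j^{-m}
\end{equation}
for large $j$. By \eqref{T1}, the point $w_j$ is within $l_j$ of both
$\supp u$ and $\supp u'$. It is thus within $l_j$ of some $\si_j\theta_j$
with $\theta_j\in\bd(A)$. The points $\theta_j$ approach the projection of
$\supp\psi$.

Pass to a subsequence for which $(\si_jA-w_j)/\lambda_j\to\Gamma_0$. Then
choose $t_i\to0$ such that $\Gamma_0/t_i$ converges to a set $\Gamma_\psi$.
With the same sequences, the closure of the complement of $A$ gives a set
$\Gamma'_\psi$. We now drop $w_j$ from the notation.

\emph{Step 2: a localized support.} Define a closed set $Z\subset\R^d$ as
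follows. A point lies outside $Z$ if there are $t,c>0$ and a neighborhood of
the point on which $|T_{t\lambda_j}u|\le e^{-c\lambda_j}$ for all large $j$.
By \eqref{T2}, this property passes to any smaller $t$, with a new $c$ and a
smaller neighborhood. So one pair $(t,c)$ serves for any compact set missing
$Z$. By \eqref{T2} and the choice of $\lambda_j$, we have $Z\subset S(u)$.
Also $p_*\in Z$, since otherwise \eqref{T2} would give
$|T_{l_j}u(p_j)|\le e^{-c'l_j}$, contrary to \eqref{big}.

\emph{Step 3: if $|\tau|=1$, if the open ball $B(p_1+\rho\tau,\rho)$ misses
$Z$, and if $\R\tau\not\subset\Gamma_\psi$, then $p_1\notin Z$.} Multiplying
all $t_i$ by a constant dilates $\Gamma_\psi$. So we may assume that
$\dist(b_0\tau,\Gamma_\psi)>3\delta$, where $|b_0|=\rho/4$ and
$0<\delta<\rho/8$.

Let $\eps>0$ be small. Let $(t,c)$ serve for the closed ball
$U=\overline B(p_1+\rho\tau,\rho-\eps)$. Choose $t'=t_i$ so small that
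\[
t'\le\eps t,\qquad t'\rho^2\le c,\qquad\dist(b_0\tau,\Gamma_0/t')>3\delta .
\]
For real $p$ with $|p-p_1|\le\eps$, consider the subharmonic function
\[
h(a+ib)=\frac1{t'\lambda_j}\log|T_{t'\lambda_j}u(p+(a+ib)\tau)|
+\frac{a^2-b^2}2,\qquad|a+ib|\le\rho .
\]
Note that $\log\|u\|_1\le o(\lambda_j)$. By \eqref{T1}, we have
$h\le a^2/2+o(1)$ everywhere. By the same estimate, $h\le-\delta^2$ for large
$j$ when $|a|\le\delta/2$ and $|b-b_0|\le\delta/2$. For $a\ge0$ we use
\eqref{T2}, with $r\ge(a-2\eps)_+$ and $\kappa=(1+O(\eps))t'\lambda_j$. It
gives $h\le O(\eps)+o(1)$. Thus, for large $j$,
\[
h\le\tfrac12\min(a,0)^2+C\eps ,
\]
where $C$ depends only on $\rho$.

For $0<\eta\le\delta/2$, apply the maximum principle in the half-disc
\[
\{|a+ib+\eta|<\rho/2,\ a>-\eta\}.
\]
By Hopf's lemma, the boundary segment $\{a=-\eta,\ |b-b_0|\le\delta/2\}$ has
harmonic measure at least $c_1\eta$ at $0$, with $c_1=c_1(\rho,\delta)>0$.
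Hence
\[
h(0)\le\eta^2/2+C\eps-c_1\delta^2\eta .
\]
Choosing first $\eta$ and then $\eps$ makes this a negative constant. The
bound is uniform in $p$, so $p_1\notin Z$.

\emph{Step 4: conclusion.} For $y\in\R^d$, let $e_\psi(y)$ be the supremum of
$|\tau\cdot y|$ over the unit vectors with $\R\tau\subset\Gamma_\psi$. Let it
be $0$ if there are none. The function $\varphi(t)=\dist(p_*+ty,Z)$ is
Lipschitz, and $\varphi(0)=0$. Suppose that $\varphi(t)>0$, and let $\tau$ be
the unit vector from a nearest point of $Z$ to $p_*+ty$. Step 3 shows that
$\R\tau\subset\Gamma_\psi$, so
$\varphi(t+t_1)\le\varphi(t)+|t_1|e_\psi(y)+O(t_1^2)$. Consequently
\[
\dist(p_*+y,S(u))\le\dist(p_*+y,Z)\le e_\psi(y).
\]
Now let $\supp\psi$ shrink to $(\om_0,s_0)$, and let $p_*\to p_0$. Along a
subsequence, $(\Gamma_\psi,\Gamma'_\psi)$ converges to a pair
$(\Gamma,\Gamma')$. A diagonal argument shows that this pair is a blow-up of
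$A$ at $\om_0$. Limits of lines in $\Gamma_\psi$ are lines in $\Gamma$, so
$e_\psi(y)\to0$ for $y\in Y(\Gamma)$. Thus $\dist(p_0+y,S(u))\to0$, which
forces $p_0+y\in K_A$. Steps 2--4 apply equally to $u'$ and $\Gamma'_\psi$.
Since $S(u')\subset S(u)\cup S(F)$, they give
$p_0+Y(\Gamma')\subset K_A\cup K$. \qed

\subsection{Proof of Theorem \ref{thm:criterion}}

We need two standard tools. The first is a three-ball inequality. For each
$M\ge1$, there is a $\beta\in(0,1)$ with the following property. If
$\supp\hat G\subset\{|p|\le L\}$ and $|G|\le S$ on $\R^d$, and if
$|G|\le\delta S$ on $B(z_1,r)$ with $\delta\le1$, then
\begin{equation}\label{three}
|G|\le S\delta^\beta e^{2MLr}\quad\text{on }B(z_1,Mr).
\end{equation}
Indeed, $|G(z_1+\zeta\tau)|\le Se^{L|\operatorname{Im}\zeta|}$ for real unit
vectors $\tau$. One applies the two-constants theorem in the disc
$|\zeta|<2Mr$ slit along $[-r,r]$.

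The second tool is an Ehrenpreis kernel. There are constants $c,C>0$,
depending only on $d$, such that whenever $a\lambda\ge C$ there is a Schwartz
function $\phi=\phi_{a,\lambda}$ with
\begin{equation}\label{kernel}
\hat\phi=1\text{ on }B(0,a),\quad\supp\hat\phi\subset B(0,4a),\quad
\|\phi\|_1\le C,\quad\int_{|z|\ge\lambda}|\phi|\le Ce^{-ca\lambda}.
\end{equation}
To construct it, take $\hat\phi_0\in C_c^\infty(B(0,3))$ equal to $1$ on
$B(0,2)$. Let $b$ be the characteristic function of a smooth probability
distribution on the unit ball, and choose $c_0$ with $|b(z)|\le1/e$ for
$|z|\ge c_0$. Put $\phi(z)=a^d\phi_0(az)\,b(az/l)^l$, where
$l=\lfloor a\lambda/c_0\rfloor$.

\begin{lemma}\label{lem:collar}
Let $d\ge1$. Let the compact set $A\subset\R^d$ satisfy the corkscrew
condition near a compact set $D$, with constant $M$. Let $F=O(\si^m)$ be
continuous and supported in $\si D$. Suppose that $\int_{|p|\ge L}|\hat F|$
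is negligible, where $L\ge1$. Put $u=\chi_{\si A}F$, fix $c_1>0$, and let
\[
\mathcal C=\{z\in\si A:\dist(z,\si\bd(A))\le c_1\log\si\}.
\]
\begin{enumerate}[\rm(a)]
\item There is a $C_0=C_0(d,M)$ such that, if $\hat u$ is negligible on
$L\le|p|\le C_0L$, then $F$ is negligible on $\mathcal C$.
\item If $F$ is negligible on $\mathcal C$ and $\hat F$ is negligible on
$B(p_0,2\rho)$, then $\hat u$ is negligible on $B(p_0,\rho)$.
\end{enumerate}
Both statements hold uniformly in additional parameters.
\end{lemma}

\begin{proof}
Let $F_0$ and $u_0$ be obtained from $F$ and $u$ by restricting their Fourier
transforms to $|p|\le L$. Both are $O(\si^m)$, and $F-F_0$ is negligible. Put
$\lambda=N\log\si$, where $N$ is arbitrary. The exponent $m$ will not depend
on $N$. Only those $z_0\in\si\bd(A)$ within $O(\lambda)$ of $\si D$ need to
be considered.

(a) Take $a=C_0L/4\ge L$ and $\phi=\phi_{a,\lambda}$. Then $\phi*u-u_0$ and
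$\phi*F-F_0$ are negligible. The ball $B(z_0,2M\lambda)$ contains a ball
$B(z_1,2\lambda)$ inside $\si A$ and a ball $B(z_2,2\lambda)$ outside
$\si A$. Since $u-F$ vanishes on the first ball and $u$ vanishes on the
second, \eqref{kernel} gives
\[
|u_0-F_0|\le C_N\si^me^{-ca\lambda}\ \text{ on }B(z_1,\lambda),\qquad
|u_0|\le C_N\si^me^{-ca\lambda}\ \text{ on }B(z_2,\lambda).
\]
Apply \eqref{three} to both functions, with $3M$ in place of $M$. On
$B(z_0,\lambda)$ we obtain
\[
|F_0|\le C_N\si^m\exp(6ML\lambda-\beta ca\lambda).
\]
If $\beta cC_0/4\ge6M+1$, this is at most $C_N\si^{m-N}$. Since $N$ is
arbitrary, (a) follows.

(b) The set $\mathcal C\cap B(z_0,c_1\log\si)$ contains a ball of radius
$c_1M^{-1}\log\si$. Apply \eqref{three} to $F_0$ on this ball. For fixed $N$,
the exponential factor is a power of $\si$. Hence $F$ is negligible within
distance $\lambda$ of $\si\bd(A)$.

Now take $a=\rho/4$ and $\tilde\chi=\phi_{a,\lambda}*\chi_{\si A}$. The
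function $\tilde\chi$ is bounded. Farther than $\lambda$ from $\si\bd(A)$, it
differs from $\chi_{\si A}$ by at most $Ce^{-ca\lambda}$. Therefore
$\|u-\tilde\chi F\|_1\le C_N\si^{m-caN}$. The Fourier transform of
$\tilde\chi$ is $O(\si^d)$ and is supported in $B(0,\rho)$. So the Fourier
transform of $\tilde\chi F$ is negligible on $B(p_0,\rho)$. Thus
$|\hat u|\le C_N\si^{m-caN}$ on that ball, for every $N$.
\end{proof}

We now prove the theorem. A change of chart alters distances only by bounded
factors, and the constant $c_1$ absorbs these.

(a) Suppose that the data are quiet and that $p_0\notin K$. For $\psi$ with
small support, Lemma \ref{lem:collar}(b) gives $p_0\notin S(u)$. So
$p_0\notin K_A$. Conversely, suppose that $K_A$ is bounded, and increase $L$
so that $K_A\subset B(0,L/2)$. For all $\psi$ with small support, $\hat u$ is
negligible on $L\le|p|\le C_0L$. By Lemma \ref{lem:collar}(a), the data are
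quiet.

(b) The line is $\ell=\{p:p'=p'_\ell\}$. Apply the lemma in dimension one to
\begin{equation}\label{Fp}
F_{p'}(z)=\int e^{-i\si p'\cdot\theta'}g_\psi(z/\si,\theta',\si)\,d\theta',
\end{equation}
with $p'$ near $p'_\ell$ as a parameter. The Fourier transforms of $F_{p'}$
and $\chi_{\{z\ge0\}}F_{p'}$ at $p_1$ are $\si\widehat{\psi g}(\si p,\si)$
and $\si\widehat{\psi\chi_Ag}(\si p,\si)$. Exactly as in (a), quietness along
$\ell$ implies that $K_A\cap\ell\subset K$, and boundedness of $K_A\cap\ell$
implies quietness along $\ell$. So, if the data are not quiet along $\ell$,
then $\ell$ contains a point of $K_A\setminus K$. Corollary
\ref{cor:lines}(a) then gives $\ell\subset K_A$. \qed

\subsection{Proof of Theorem \ref{thm:jump}}

Lemma \ref{lem:transfer} settles the interior directions. By Theorem
\ref{thm:criterion}(b), it remains to show that the data are not quiet along
any line $\ell$ that meets $K$. A translation of $f$ and $\mu$ changes $g$ by
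a map $s\mapsto s-x_0\cdot\om$, which commutes with multiplication by
$\chi_A$. After a translation and a rotation, we may therefore assume the
following:
\begin{itemize}
\item $\om_0=e_n$, $s_0=0$ and $\ell=\R e_1$;
\item $\partial_{\theta_j}\om(0)=e_j$ for $j<n$;
\item the compact set $T=\{t:te_1\in\Sigma\text{ and }e_n\text{ is normal to }
\Sigma\text{ there}\}$ contains $0$.
\end{itemize}
Write $x=(t,x'',x_n)$. Near $Te_1$, the surface is a graph $x_n=h(t,x'')$.

Suppose that the data are quiet along $\ell$. The function \eqref{Fp} is
negligible on $[0,1]$ for $p'$ near $0$, and its derivatives are polynomially
bounded. By interpolation, each of its derivatives at $z=0$ is negligible. By
Parseval's formula in $\theta'$, so is each of the integrals
\[
I_k(\si)=\int e^{-\si|\theta'|^2/2}(i\si^{-1}\partial_{\theta_1})^k
g_\psi(0,\theta',\si)\,d\theta',\qquad k=0,1,2,\dots
\]
Insert \eqref{gpsi}, and integrate by parts repeatedly with
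$\om\cdot\nabla_x$. Up to a negligible error,
\[
i\si I_k=\iint_{x\in\Sigma}e^{i\si\Phi}a_k\,dS(x)\,d\theta',\qquad
\Phi=-x\cdot\om(0,\theta')+\tfrac i2|\theta'|^2 .
\]
Here $a_k$ is a classical symbol of order $0$ in $\si$. For $t\in T$, its
principal part at $(x,\theta')=(te_1,0)$ is $\pm t^k\mu(e_n,te_1)$ times the
jump of $f$.

At a critical point of $\Phi$ with $\operatorname{Im}\Phi=0$, we have
$\theta'=0$ and $x''=0$, and $e_n$ is normal to $\Sigma$. As $\supp\psi$
shrinks, the critical points of this kind in the support of $a_k$ accumulate
only on $Te_1\times\{0\}$. So, for $\psi$ with small support, only a
prescribed neighborhood of that set contributes.

For $t\in T$, the Hessian of $\Phi$ in $(x'',\theta')$ at $0$ is
\[
\begin{pmatrix}-h_{x''x''}&-I\\-I&B+iI\end{pmatrix},
\qquad B\text{ real and symmetric}.
\]
It is invertible. Indeed, if $(v,w)$ is in the kernel, then the imaginary
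part of the associated sesquilinear form gives $w=0$, and the second row then
gives $v=0$.

We use complex stationary phase with a parameter
\cite[Lemma 7.7.8 and Theorem 7.7.12]{Ho}, in the following form. Suppose
that $\operatorname{Im}\Phi\ge0$, and that $\Phi(t_0,\cdot)$ has a
nondegenerate real critical point at which $\Phi$ is real. For amplitudes
supported near that point and for $t$ near $t_0$, the integral over the
$2n-4$ variables equals
$\si^{2-n}(c(t)e^{i\si\Psi(t)}+O(\si^{-1}))$. The functions $c$ and $\Psi$
are smooth, $\operatorname{Im}\Psi\ge0$, and $\Psi$ does not depend on the
amplitude. Moreover, $\Psi(t)$ is real exactly when $\Phi(t,\cdot)$ has a
nearby real critical point at which $\Phi$ is real. In that case $\Psi=\Phi$
and $\Psi'=\partial_t\Phi$ at that point, and $c(t)$ is the usual leading
coefficient. (For $n=2$ there are no such variables, and $\Psi=-h$.)

Cover $T$ by finitely many intervals on which this expansion holds. Take
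subordinate functions $\varphi_i\ge0$ whose sum is $1$ near $T$, and then fix
$\psi$. Since $I_k$ is negligible,
\begin{equation}\label{osc}
\sum_i\int\varphi_i(t)\,c_{k,i}(t)\,e^{i\si\Psi_i(t)}\,dt
=O\big((1+\si)^{-1}\big),\qquad\si\ge0 .
\end{equation}
By the description of the critical points, $\Psi_i(t)=\Psi_i'(t)=0$ exactly
when $t\in T$. On $T$ we have $c_{k,i}(t)=t^kc(t)$, where $c$ is continuous,
nowhere zero and independent of $i$.

Multiply \eqref{osc} by $\si^{-1/4}e^{-\eps\si}$ and integrate over $\si>0$.
For each $k$, this gives
\begin{equation}\label{laplace}
\sum_i\int\varphi_i\,c_{k,i}\,(\eps-i\Psi_i)^{-3/4}\,dt=O(1)
\qquad\text{as }\eps\to0 .
\end{equation}
Put $M_\eps=\sum_i\int\varphi_i|\eps-i\Psi_i|^{-3/4}dt$. Since
$\Psi_i=O(t^2)$ near $0$, we have $M_\eps\ge c'\eps^{-1/4}\to\infty$. Along a
sequence $\eps\to0$, the measures
$M_\eps^{-1}\varphi_i(\eps-i\Psi_i)^{-3/4}dt$ converge weakly to measures
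$\mathfrak m_i$. Off $T$, the zeros of $\Psi_i$ are simple, so
$|\eps-i\Psi_i|^{-3/4}\le|\Psi_i|^{-3/4}$ is locally integrable there. Hence
$\mathfrak m=\sum_i\mathfrak m_i$ is supported in $T$. All the densities have
argument in $[-3\pi/8,3\pi/8]$, so
$\operatorname{Re}\mathfrak m(T)\ge\cos(3\pi/8)>0$.

On the other hand, dividing \eqref{laplace} by $M_\eps$ gives
$\int_Tt^kc(t)\,d\mathfrak m=0$ for all $k$. The Weierstrass approximation
theorem implies that $c\,\mathfrak m=0$, and so $\mathfrak m=0$. This
contradiction completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Bo} J.-M. Bony. Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19 (1969), 277--304.
\bibitem{BFJQ} L. Borg, J. Frikel, J. S. J{\o}rgensen and E. T. Quinto.
Analyzing reconstruction artifacts from arbitrary incomplete X-ray CT data.
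\emph{SIAM J. Imaging Sci.} 11 (2018). arXiv:1707.03055.
\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and
G. Uhlmann. On the linearized local Calder\'on problem. \emph{Math. Res.
Lett.} 16 (2009). arXiv:0905.0530.
\bibitem{FQ13} J. Frikel and E. T. Quinto. Characterization and reduction of
artifacts in limited angle tomography. \emph{Inverse Problems} 29 (2013),
125007.
\bibitem{FQ} J. Frikel and E. T. Quinto. Limited data problems for the
generalized Radon transform in $\R^n$. arXiv:1510.07151.
\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial
Differential Operators I--III}. Springer, 1983--1985.
\bibitem{Ka} A. I. Katsevich. Local tomography for the limited-angle problem.
\emph{J. Math. Anal. Appl.} 213 (1997), 160--182.
\bibitem{MS} A. Melin and J. Sj\"ostrand. Fourier integral operators with
complex-valued phase functions. In \emph{Lecture Notes in Math.} 459,
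Springer, 1975.
\bibitem{Ng1} L. V. Nguyen. How strong are streak artifacts in limited angle
computed tomography? \emph{Inverse Problems} 31 (2015), 055003.
\bibitem{Ng2} L. V. Nguyen. On the strength of streak artifacts in limited
angle weighted X-ray transform. arXiv:1512.01287.
\bibitem{Qu} E. T. Quinto. The dependence of the generalized Radon transform
on defining measures. \emph{Trans. Amer. Math. Soc.} 257 (1980), 331--346.
\bibitem{QR} E. T. Quinto and A. Rieder. On microlocal artifacts arising in
tomography modeled by a class of generalized Radon transforms. CRC 1173
Preprint 2026/16, Karlsruhe Institute of Technology, 2026.
\end{thebibliography}
\end{document}
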